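\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Tr}{\mathcal T}
\newcommand{\DA}{\mathsf A}
\newcommand{\E}{\mathbb E}
\newcommand{\pt}{\mathbin{\widehat\otimes}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\pc}{pc}

\begin{document}

\title[An exact criterion for amenability of $\A(X)$]
{An exact criterion for amenability of $\A(X)$\\
and the size of generalized diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

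\begin{abstract}
We characterize amenability of the algebra $\A(X)$ of approximable
operators on an arbitrary Banach space by a condition on finite
decompositions of the identity. The condition gives the exact
amenability constant when $X^*$ has the metric approximation
property, and it shows that the James spaces and the disc algebra
carry 1-amenable algebras. We also find the exact order of the least
norm of a generalized diagonal between spaces of analytic
polynomials. For the disc algebra, and for a superreflexive space
with an unconditional basis, the ratio of the two dimensions in the
Blanco--Gr{\o}nb{\ae}k criterion must tend to infinity.
\end{abstract}

\maketitle

\section{Introduction}

Following Johnson \cite{J1}, a Banach algebra $\A$ is called
\emph{amenable} when all bounded derivations from $\A$ into dual
Banach $\A$-bimodules are inner. By \cite{J2}, this amounts to the
existence of an approximate diagonal, that is, a bounded net $(d_i)$
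in $\A\pt\A$ with
\[
a\cdot d_i-d_i\cdot a\to0\quad\text{and}\quad\Pi(d_i)a\to a
\qquad(a\in\A),
\]
where $\Pi$ is the product map. The infimum of the bounds of such
nets is the amenability constant $\am(\A)$, and $\A$ is 1-amenable if
$\am(\A)=1$.

Our subject is the algebra $\A(X)$ of norm limits of finite-rank
operators on a Banach space $X$. Gr{\o}nb{\ae}k, Johnson and Willis
\cite{GJW} proved it amenable when $X$ has property $\mathbb A$, which
asks for an exhaustion of $X$ by uniformly complemented
finite-dimensional subspaces $X_\alpha$ with large symmetry groups.
Blanco and Gr{\o}nb{\ae}k replaced the groups by tensors called
generalized diagonals. Let $g(E,Y)$ be the least projective norm of a
generalized diagonal for the pair $E,Y$ (see Section~2 for the
definitions). Their theorem \cite[Corollary~3.3]{BG} says that, if $X$
has a shrinking exhaustion $(X_\alpha)$, then
\begin{equation}\label{BG}
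\A(X)\text{ is amenable}\iff
\sup\nolimits_\alpha\inf\nolimits_\beta g(X_\alpha,X_\beta)<\infty .
\end{equation}
A variant with unbounded projections is indicated in
\cite[Remark~3.4]{BG}. The numbers $g(E,Y)$ are hard to estimate, and
\cite{BG} leaves open whether the James spaces $\mathfrak J_p$ carry
amenable algebras. It also leaves open whether the second index in
\eqref{BG} is ever needed; under property $\mathbb A$ one may take
$\beta=\alpha$. Later, Blanco \cite{Bl} characterized 1-amenability
for a class of spaces with 1-unconditional bases, proved that
amenability of $\A(X)$ implies symmetric amenability, and showed that
certain suspected counterexamples do have property $\mathbb A$.

We improve on \eqref{BG} in two ways. The first is a criterion that
applies to every Banach space and involves neither projections nor
tensor norms. For reflexive $X$ it reads as follows. Let $\kappa(X)$
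be the least $K$ such that
\[
\sup_{\|R\|,\|S\|\le1}\Big|\sum\nolimits_k x_k^*(RT_kSx_k)\Big|\ge\frac1K
\quad\text{whenever}\quad
T_1+\dots+T_n=I_X,\ \ x_k^*(x_k)=1 .
\]
If $X$ has the approximation property, then $\am(\A(X))=\kappa(X)$.
The general statement is Theorem~\ref{main}. It characterizes
1-amenability for all Banach spaces, and it shows that
$\A(\mathfrak J_p)$ is 1-amenable for all $1<p<\infty$. The same holds
for the approximable operators on the disc algebra, and $\A(H^1)$ is
amenable as well.

Secondly, we measure how large $\beta$ has to be. For the spaces
$\Pol_n$ of analytic polynomials of degree less than $n$, with the
supremum norm, we prove that
\[
g(\Pol_n,\Pol_N)\asymp\frac{\log N}{\log\big(\frac Nn\log n\big)}
\qquad(N\ge n\ge3).
\]
For every exhaustion of the disc algebra, boundedness of
$g(X_\alpha,X_\beta)$ forces $\dim X_\beta/\dim X_\alpha$ to grow
exponentially with the projection constant of $X_\alpha$, and this
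constant tends to infinity. So generalized diagonals cannot be
replaced by ordinary ones, whether or not these come from groups. In
particular the disc algebra lacks property $\mathbb A$.

Section~2 fixes the notation. The criterion and its first
applications occupy Section~3, and the estimates for generalized
diagonals Section~4. In Section~5 we show that the ratio of dimensions
may be forced to tend to infinity even in a superreflexive space with
a 1-unconditional basis.

\section{Preliminaries}

All spaces are complex and non-zero. We write $\B(X,Y)$ and $\F(X,Y)$
for the bounded and the finite-rank operators, $x^*\otimes y$ for the
operator $x\mapsto x^*(x)y$, and $\jmath$ for the embedding of $X$ in
$X^{**}$. Projective norms are denoted by $\|\cdot\|_\wedge$; for
$W\in\F(X)$ this means the norm of $X^*\pt X$. The symbol $\E$ denotes
expectation, and $\asymp$ denotes equivalence up to absolute
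constants.

The algebra $\A(X)$ has an approximate identity of bound $\lambda$ if
and only if $X^*$ has the $\lambda$-bounded approximation property
($\lambda$-BAP) \cite{GW,Sa}. Hence $X^*$ has the BAP whenever $\A(X)$
is amenable. The 1-BAP is the metric approximation property (MAP). By
Grothendieck's theorem, it follows from the approximation property
for reflexive spaces and for separable dual spaces.

Given Banach spaces $E$ and $Y$, define a bilinear map
\begin{gather*}
\Delta:\F(E)\times\F(Y)\to\F(Y,E)\otimes\F(E,Y),\\
\Delta(x^*\otimes x,\,y^*\otimes y)=(y^*\otimes x)\otimes(x^*\otimes y).
\end{gather*}
Then $U\cdot\Delta(W,a)\cdot V=\Delta(UWV,a)$. Bimodule maps of this
kind underlie \cite[Proposition~3.1]{BG}. If
$\Delta(W,a)=\sum_jR_j\otimes S_j$, then for $T\in\B(Y)$ and
$V\in\B(E)$,
\begin{equation}\label{id}
\sum\nolimits_jR_jTS_j=\tr(aT)\,W,\qquad
\sum\nolimits_jS_jVR_j=\tr(WV)\,a .
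\end{equation}
In finite dimensions the first identity determines the tensor. Also,
\begin{equation}\label{norms}
\|W\|\,\|a\|_\wedge\le\|\Delta(W,a)\|_\wedge\le
\|W\|_\wedge\|a\|_\wedge .
\end{equation}
For the left inequality, note that the map $R\otimes S\mapsto
R^*z^*\otimes Sz$ has norm at most $\|z^*\|\|z\|$ and takes
$\Delta(W,a)$ to $z^*(Wz)a$.

Let $E$ and $Y$ be finite-dimensional. A \emph{generalized diagonal}
for $\F(E)$ is an element of $\F(Y,E)\pt\F(E,Y)$ that commutes with
$\F(E)$ and has product $I_E$. These are exactly the tensors
$\Delta(I_E,a)$ with $\tr a=1$ \cite[\S3]{BG}. Thus
\[
g(E,Y)=\min\{\|\Delta(I_E,a)\|_\wedge:a\in\F(Y),\ \tr a=1\}\ge1 .
\]
Taking $V=I_E$ in \eqref{id}, we see that a minimizing $a$ satisfies
\begin{equation}\label{small}
\|a\|\le g(E,Y)/\dim E .
\end{equation}

An \emph{exhaustion} of $X$ is the net $(X_\alpha)$ of ranges of a
bounded net of finite-rank projections that tends strongly to $I_X$.
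It is \emph{shrinking} if the adjoints tend strongly to $I_{X^*}$.
Property $\mathbb A$ requires a shrinking exhaustion and uniformly
bounded finite groups $G_\alpha$ spanning $\F(X_\alpha)$. Averaging
$U\otimes U^{-1}$ over $G_\alpha$ then gives
$\sup_\alpha g(X_\alpha,X_\alpha)<\infty$.

For finite-dimensional $Y$, let $c_X(Y)$ be the infimum of
$\sum_lt_l$ over all finite sums $I_Y=\sum_lt_lV_lU_l$ in which
$t_l\ge0$ and $U_l:Y\to X$, $V_l:X\to Y$ are contractions. We call $X$
and $Z$ \emph{locally equivalent} if $c_X(Y)/c_Z(Y)$ is bounded above
and away from zero, uniformly in $Y$.

\begin{lem}\label{exh}
Let $(Z_\alpha)$ be an exhaustion of a space $Z$ that is locally
equivalent to $X$. There is $M$ such that $c_X(Z_\alpha)\le M$ for all
$\alpha$, and $\limsup_\alpha c_{Z_\alpha}(Y)\le Mc_X(Y)$ for all
finite-dimensional $Y$.
\end{lem}

\begin{proof}
We may assume $Z=X$. If $Q_\alpha$ are the projections, then
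$c_X(Z_\alpha)\le\|Q_\alpha\|$. If $I_Y=\sum t_lV_lU_l$, then the
operators $\sum t_lV_lQ_\alpha U_l$ tend to $I_Y$ in norm, and it
remains to compose them with their inverses.
\end{proof}

\section{Decompositions of the identity}

Recall that a necessary condition for amenability, approximate
primariness, is expressed in terms of the decompositions
$I_X=P+(I_X-P)$ with $P$ a projection \cite{GJW}. By considering
arbitrary finite decompositions we shall reach a condition that is
also sufficient.

\begin{definition}
For a Banach space $X$, let $\kappa(X)$ be the least $K\in[1,\infty]$
with the following property. If $T_1,\dots,T_n\in\B(X,X^{**})$ have
sum $\jmath$, and $x_k\in X$, $x_k^*\in X^*$ satisfy $x_k^*(x_k)=1$
for $1\le k\le n$, then
\begin{equation}\label{kappa}
\sup\Big\{\Big|\sum\nolimits_k\langle T_kSx_k,R^*x_k^*\rangle\Big|:
R,S\in\B(X),\ \|R\|,\|S\|\le1\Big\}\ge\frac1K .
\end{equation}
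\end{definition}

With $K=\kappa(X)$, inequality \eqref{kappa} holds under the sole
assumption
\begin{equation}\label{weighted}
\sum\nolimits_kx_k^*(x_k)\,T_k=\jmath .
\end{equation}
Indeed, the sums in \eqref{kappa} and \eqref{weighted} are linear in
each $x_k^*\otimes x_k$, and every $x^*\otimes x$ is a linear
combination of rank-one idempotents: if $x^*(x)=0$ and $z^*(x)=1$,
write it as $(x^*+z^*)\otimes x-z^*\otimes x$.

The main result of this section is the following.

\begin{thm}\label{main}
Let $X$ be a Banach space. Then $\A(X)$ is amenable if and only if
$X^*$ has the BAP and $\kappa(X)<\infty$. If $X^*$ has the
$\lambda$-BAP, then
\[
\kappa(X)\le\am(\A(X))\le\lambda^2\kappa(X).
\]
In particular, $\am(\A(X))=\kappa(X)$ when $X^*$ has the MAP, and
$\A(X)$ is 1-amenable if and only if $X^*$ has the MAP and
$\kappa(X)=1$.
\end{thm}

\begin{proof}
In view of Section~2, only the two inequalities need proof.

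Let $(d_i)$ be an approximate diagonal of bound $K$, and fix an
ultrafilter refining its order filter. For $T\in\B(X,X^{**})$, $x\in
X$ and $x^*\in X^*$, let $\beta_T(x,x^*)$ be the limit of the values
at $d_i$ of the functional $R\otimes S\mapsto\langle
TSx,R^*x^*\rangle$. Evaluating this functional at $U\cdot d_i-d_i\cdot
U$, with $U=z^*\otimes z$, gives
\[
x^*(z)\,\beta_T(x,z^*)=z^*(x)\,\beta_T(z,x^*).
\]
So $\beta_T(x,x^*)$ has one and the same value $\varphi(T)$ for all
pairs with $x^*(x)=1$. The map $\varphi$ is linear, and
$\varphi(\jmath)=\lim x^*(\Pi(d_i)x)=1$. For data as in the
definition we obtain $\sum_k\beta_{T_k}(x_k,x_k^*)=1$. Hence the
bilinear form in \eqref{kappa} has norm at least $1/K$, and
$\kappa(X)\le K$.

Conversely, let $\kappa=\kappa(X)<\infty$. Fix
$u=\sum_kx_k^*\otimes x_k\in\F(X)$ with $u^2\ne0$, and put
\[
\rho=\inf\{\|\Delta(u^2,a)\|_\wedge:a\in\F(X),\ \tr a=1\}\ge\|u^2\|>0.
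\]
We claim that $\rho\le\kappa\|u\|^2$. The infimum is taken over an
affine subspace of $\A(X)\pt\A(X)$. By the Hahn--Banach theorem there
is therefore a functional $\Phi$ of norm $1/\rho$ such that
$\Phi(\Delta(u^2,a))=\tr a$ for all $a\in\F(X)$. Define
$T_{kl}\in\B(X,X^{**})$ by
\[
\langle T_{kl}y,y^*\rangle=
\Phi\big((y^*\otimes x_k)\otimes(x_l^*\otimes y)\big).
\]
Since $u^2=\sum_{k,l}x_k^*(x_l)\,x_l^*\otimes x_k$, the choice
$a=y^*\otimes y$ shows that $\sum_{k,l}x_k^*(x_l)T_{kl}=\jmath$. This
is an instance of \eqref{weighted}. For contractions $R$ and $S$ we
have
\[
\Big|\sum\nolimits_{k,l}\langle T_{kl}Sx_l,R^*x_k^*\rangle\Big|
=|\Phi(uR\otimes Su)|\le\|u\|^2/\rho ,
\]
so the claim follows from \eqref{kappa}.

Now let $(u_\alpha)\subset\F(X)$ be an approximate identity for
$\A(X)$ of bound $\lambda$, and let $\eps>0$. We may assume
$\|u_\alpha^2\|\ge1/2$. Choose $a_\alpha$ of trace one such that
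$d_\alpha=\Delta(u_\alpha^2,a_\alpha)$ has norm at most
$\lambda^2\kappa+\eps$. By \eqref{norms}, the numbers
$\|a_\alpha\|_\wedge$ are bounded. For $U=z^*\otimes z$ the operator
\[
Uu_\alpha^2-u_\alpha^2U=\big((u_\alpha^2)^*z^*-z^*\big)\otimes z
-z^*\otimes(u_\alpha^2z-z)
\]
tends to zero in $\|\cdot\|_\wedge$. By \eqref{norms} again,
$U\cdot d_\alpha-d_\alpha\cdot U\to0$, and this extends to all
$U\in\A(X)$ by linearity and density. As $\Pi(d_\alpha)=u_\alpha^2$,
the net $(d_\alpha)$ is an approximate diagonal.
\end{proof}

The advantage of \eqref{kappa} is that $R$ and $S$ may be chosen after
the operators $T_k$ are known. We shall use it in the following form.

\begin{lem}\label{test}
Let $(e_i,e_i^*)$ be a biorthogonal system in $X$ such that $I_X$ is a
strong limit of contractions from the linear span of the $e_i^*\otimes
e_j$. Suppose that for every finite set $F$ of indices, all
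$T_1,\dots,T_n\in\B(X,X^{**})$ and every $\eps>0$ there are scalars
$\lambda_k$ and a random pair $(R,S)$ of contractions on $X$ with
\[
RSe_i=e_i,\qquad
|\E\langle T_kSe_i,R^*e_j^*\rangle-\lambda_k\delta_{ij}|\le\eps
\qquad(i,j\in F,\ k\le n).
\]
Then $\kappa(X)=1$.
\end{lem}

\begin{proof}
Take $T_k,x_k,x_k^*$ as in the definition. Fix an index $i_0$ and put
$C=\|e_{i_0}\|\|e_{i_0}^*\|\max_k\|T_k\|$. Let $u$ be one of the given
contractions, and let $F$ contain $i_0$ and all indices occurring in
$u$. Apply the hypothesis with $\eps\to0$, along a sequence for which
the scalars converge. Their limits satisfy $|\lambda_k|\le C$ and
$\sum\lambda_k=1$. Using the pairs $(uR,Su)$, we find that the
supremum in \eqref{kappa} is at least
\[
\Big|\sum\nolimits_k\lambda_kx_k^*(u^2x_k)\Big|
\ge1-C\sum\nolimits_k|x_k^*(u^2x_k)-1| .
\]
Now let $u$ tend strongly to $I_X$.
\end{proof}

For $1<p<\infty$, the James space $\mathfrak J_p$ is the completion of
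the finitely supported sequences under the norm
\[
\|f\|=\sup_{t_1<\dots<t_r}
\Big(\sum\nolimits_{j<r}|f(t_j)-f(t_{j+1})|^p\Big)^{1/p}.
\]
The next result settles the question recorded before
\cite[Corollary~4.5]{BG}.

\begin{cor}\label{James}
The algebra $\A(\mathfrak J_p)$ is 1-amenable for every $1<p<\infty$.
\end{cor}

\begin{proof}
The unit vectors form a monotone shrinking basis, so $\mathfrak J_p^*$
has the MAP. Let $e_i$ be the indicator of $\{1,\dots,i\}$, let
$\delta_t$ be evaluation at $t$, and put $e_i^*=\delta_i-\delta_{i+1}$.
This system is biorthogonal. For $t_1<\dots<t_{m+1}$ the operator
\[
Rf=\sum\nolimits_{j\le m}\big(f(t_j)-f(t_{j+1})\big)e_j
\]
is a contraction, because $(Rf)(j)=f(t_j)-f(t_{m+1})$ for $j\le m+1$
and $Rf$ vanishes from $m+1$ on. In particular the projections
$Q_m=\sum_{j\le m}e_j^*\otimes e_j$ are contractions, and they tend
strongly to the identity. For $s_1<\dots<s_m$ the operator
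$S=\sum_{i\le m}e_i^*\otimes e_{s_i}$ is a contraction too, since $Sf$
is obtained from $Q_mf$ by repeating values.

Given $T_1,\dots,T_n$ and $\eps$, the numbers $\langle
T_ke_s,\delta_t\rangle$ are bounded. By Ramsey's theorem there are an
infinite set $L\subset\mathbb N$ and scalars $a_k,b_k$ such that, for
$s,t\in L$, this number is within $\eps/2$ of $a_k$ if $t<s$, and
within $\eps/2$ of $b_k$ if $t>s$. Choose
$t_1<s_1<t_2<\dots<s_m<t_{m+1}$ in $L$. For $i,j\le m$ we have
$RSe_i=e_i$, and
\[
\langle T_kSe_i,R^*e_j^*\rangle=
\langle T_ke_{s_i},\delta_{t_j}-\delta_{t_{j+1}}\rangle
\]
is within $\eps$ of $a_k-b_k$ if $i=j$, and of $0$ otherwise. Apply
Lemma~\ref{test} and Theorem~\ref{main}.
\end{proof}

From now on $\DA$ denotes the disc algebra.

\begin{cor}\label{disc}
The algebra $\A(\DA)$ is 1-amenable, and $\A(H^1)$ is amenable.
\end{cor}

\begin{proof}
By the F.~and M.~Riesz theorem, $\DA^*$ is the $\ell_1$-sum of
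$L^1/H^1_0$ and the space of singular measures \cite{Pe}, so it has
the MAP. The dual of $H^1$ has the BAP by a theorem of Jones
\cite{Jo}.

Each of the two spaces is isometric to its subspace $X$ of functions
vanishing at the origin. We apply Lemma~\ref{test} to $X$, with
$e_j=z^j$ $(j\ge1)$, the coefficient functionals $e_j^*$, and the
Fej\'er means. For $r\in\mathbb N$ and $|\zeta|=1$, define
contractions by
\[
(Sf)(z)=f(\zeta z^r),\qquad
(Rf)(\zeta z^r)=r^{-1}\sum\nolimits_{\omega^r=1}f(\omega z).
\]
Then $RS=I_X$, $Se_i=\zeta^ie_{ri}$ and $R^*e_j^*=\zeta^{-j}e_{rj}^*$.
Given $F$, let $G$ be the set of all products $\prod p^{\,a_p}$ with
$0\le a_p<h$, where $p$ runs through the primes up to $\max F$. Choose
$r\in G$ and $\zeta$ independently and uniformly. Then
\[
\E\langle TSe_i,R^*e_j^*\rangle=
\delta_{ij}\,|G|^{-1}\sum\nolimits_{l\in jG}\langle Te_l,e_l^*\rangle
\qquad(T\in\B(X,X^{**})).
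\]
For $j\in F$ we have $|jG\mathbin\triangle G|/|G|\to0$ as
$h\to\infty$, so the lemma applies.
\end{proof}

\section{Generalized diagonals and summing norms}

We now turn to the second index in \eqref{BG}. The method is trace
duality, which Garling and Gordon \cite{GG} applied to spaces with
enough symmetries.

Let $\pi_q$ and $i_p$ denote the $q$-summing and $p$-integral norms,
and let $\pc(E)=i_\infty(I_E)$ be the projection constant of a
finite-dimensional space $E$. For $1\le q<\infty$ and $1/p+1/q=1$ we
have
\begin{equation}\label{dual}
i_p(T)=\sup\{|\tr(TV)|:V\in\F(E),\ \pi_q(V)\le1\}\qquad(T\in\F(E));
\end{equation}
see \cite[Chapters~5 and~6]{DJT}. Auerbach's lemma gives
$\pi_1(I_E)\le\|I_E\|_\wedge\le\dim E$.

The following lemma is not new. It combines an interpolation
inequality going back to Bourgain \cite{Bo} with the
Mityagin--Pe{\l}czy\'nski theorem \cite{Pe}, and the cut-off functions
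are Kislyakov's \cite{Ki}. We include a proof because the dependence
on $q$ matters.

\begin{lem}\label{interp}
There is an absolute constant $C$ with the following property. If $T$
is an operator from $\DA$ to a finite-dimensional space, $\sigma$ is a
Fej\'er mean, $2\le q<\infty$ and $1/p+1/q=1$, then
\[
\pi_q(T\sigma)\le C\,\pi_1(T)^{1/q}\|T\|^{1/p},\qquad
i_p(T\sigma)\le Cq\,\pi_1(T)^{1/p}\|T\|^{1/q}.
\]
\end{lem}

\begin{proof}
Assume $\|T\|=1$, and let $m$ be normalized Lebesgue measure on the
circle. Convolving a Pietsch measure for $T$ with the Fej\'er kernel,
we get a trigonometric polynomial $w\ge0$ with $\int w\,dm=\pi_1(T)$
and
\[
\|T\sigma f\|\le\min\Big\{\|f\|_\infty,\int|f|w\,dm\Big\}
\qquad(f\in H^\infty).
\]
Let a tilde denote the conjugate function. Put $v_0=\sqrt w$,
$v_{k+1}=|\tilde v_k|$ and $v=\sum_{k\ge0}2^{-k}v_k$. Then $v^2\ge w$,
$|\tilde v|\le2v$, and the measure $d\nu=v^2dm$ has mass at most
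$4\pi_1(T)$. Write $\|\cdot\|_r$ for the norm of $L^r(\nu)$.

For a bounded measurable function $\alpha\ge1$, set
\[
\phi=\frac{v+i\tilde v}{\alpha v+i\,\widetilde{\alpha v}} .
\]
Numerator and denominator lie in $H^2$. The denominator is outer,
since its real part is positive, and $|\phi|\le3/\alpha$ on the
circle. Hence $\phi\in H^\infty$. With $\gamma=(\alpha-1)v$ we have
$|1-\phi|v\le|\gamma+i\tilde\gamma|$, and so
$\|1-\phi\|_2\le2\|\alpha-1\|_2$.

We claim that
\begin{equation}\label{Lr}
\|T\sigma f\|\le165\,\|f\|_r\qquad(f\in H^\infty,\ 1\le r<\infty).
\end{equation}
Let $\|f\|_r=1$. If $r\le2$, take $\alpha=\max\{1,|f|^{1/2}\}$. Then
$\|\alpha-1\|_2\le1$ and $|\phi^2f|\le9$. Since
$|1-\phi^2|\le\min\{10,4|1-\phi|\}$,
\[
\|(1-\phi^2)f\|_1\le10\int_{|f|>1}|f|\,d\nu+
4\|1-\phi\|_2\Big(\int_{|f|\le1}|f|^2d\nu\Big)^{1/2}\le18 .
\]
Thus $\|T\sigma f\|\le27$. If $r>2$, take $\alpha=\max\{1,|f|\}$.
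Again $\|\alpha-1\|_2\le1$. Now $|\phi f|\le3$ and
$|(1-\phi)f|\le|1-\phi|+4(\alpha-1)$, so that $\|(1-\phi)f\|_2\le6$.
The case $r=2$ gives $\|T\sigma f\|\le3+27\cdot6$, proving \eqref{Lr}.

The estimate for $\pi_q$ follows from \eqref{Lr} with $r=q$. For the
other one, let $O$ be an outer function with $|O|^p=v^2$. As
$OH^\infty$ is dense in $H^p$, the map $Of\mapsto T\sigma f$ extends
to $H^p$ with norm at most $165$. The Riesz projection on $L^p(m)$ has
norm at most a constant multiple of $q$, and $f\mapsto Of$ is an
isometry from $L^p(\nu)$ to $L^p(m)$. So $T\sigma$ extends to
$L^p(\nu)$ with norm at most a constant multiple of $q$. This gives
the estimate for $i_p$.
\end{proof}

\begin{thm}\label{lower}
There is an absolute constant $c>0$ such that, for all spaces $E$ and
$Y$ of finite dimensions $n$ and $N$,
\[
g(E,Y)\ge\frac{c}{c_{\DA}(Y)^2}\cdot
\frac{\pc(E)}{2+\log^+\big(\pc(E)N/n\big)} .
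\]
\end{thm}

\begin{proof}
Let $K=g(E,Y)$ be attained at $a$. The second identity in \eqref{id}
gives $|\tr V|\,\pi_1(a)\le K\pi_1(V)$ for $V\in\F(E)$. Hence
$\pi_1(a)\le K/\pc(E)$ by \eqref{dual}, while $\|a\|\le K/n$ by
\eqref{small}.

Write $I_Y=\sum t_lV_lU_l$ as in the definition of $c_{\DA}(Y)$, and
put $M=\sum t_l$. Each $T\in\F(Y)$ is the limit of
$\sum t_l(TV_l\sigma)U_l$ as $\sigma$ runs through the Fej\'er means.
So the estimates of Lemma~\ref{interp} hold for $\pi_q(T)$ and
$i_p(T)$, with $CM$ in place of $C$. Applying them to $I_Y$ and to
$a$, we obtain
\[
1=\tr a\le i_p(a)\,\pi_q(I_Y)\le C^2M^2q\,\frac{K}{\pc(E)}
\Big(\frac{\pc(E)N}{n}\Big)^{1/q}.
\]
Take $q=2+\log^+(\pc(E)N/n)$, so that the last factor is at most $e$.
\end{proof}

Put $\Lambda(\xi)=\max\{0,1-|\xi|\}$. We identify a Fourier multiplier
with its symbol. For every $s>0$, the multiplier $\Lambda(j/s)$ is a
contraction in the supremum norm. Let $n\ge2$, let $\Gamma$ be the
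multiplier $\Lambda(j/(n-1))$, and let $\Theta$ be the isometry
$z^j\mapsto z^{n-1-j}$ of $\Pol_n$. Then
\begin{equation}\label{BP}
I_{\Pol_n}=\Gamma+\Theta\Gamma\Theta ,
\end{equation}
a device due to Bourgain and Pe{\l}czy\'nski (see
\cite[Chapter~III.E]{Wo}). Since $\Gamma$ maps $\DA$ into $\Pol_n$, we
have $c_{\DA}(\Pol_n)\le2$. It is classical that
$\pc(\Pol_n)\asymp\log n$, this being the $L^1$-norm of a Dirichlet
kernel.

\begin{cor}\label{blow}
Let $(Z_\alpha)$ be an exhaustion of $\DA$, or of any space $Z$ that
is locally equivalent to $\DA$. Then $\pc(Z_\alpha)\to\infty$. For
every $K$ there is $c>0$ such that, for all large $\alpha$ and all
$\beta$,
\[
g(Z_\alpha,Z_\beta)\le K\quad\Longrightarrow\quad
\dim Z_\beta\ge e^{\,c\pc(Z_\alpha)}\dim Z_\alpha .
\]
In particular $g(Z_\alpha,Z_\alpha)\to\infty$, and no such space has
property $\mathbb A$.
\end{cor}

\begin{proof}
As $i_\infty$ is an ideal norm, $\pc(\Pol_n)\le
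c_{Z_\alpha}(\Pol_n)\pc(Z_\alpha)$. Lemma~\ref{exh} now gives
$\liminf_\alpha\pc(Z_\alpha)\ge\pc(\Pol_n)/2M$ for every $n$, which is
the first assertion. Since $c_{\DA}(Z_\beta)\le M$, the rest follows
from Theorem~\ref{lower}.
\end{proof}

For the spaces of polynomials, Theorem~\ref{lower} is sharp in the
whole range $N\ge n$.

\begin{thm}\label{sharp}
For $N\ge n\ge3$,
\[
g(\Pol_n,\Pol_N)\asymp\frac{\log N}{\log\big(\frac Nn\log n\big)} .
\]
\end{thm}

\begin{proof}
Put $\rho=(N/n)\log n$. The right-hand side is equivalent to
$1+\log n/\log\rho$, so the lower estimate follows from
Theorem~\ref{lower} and the bound $g\ge1$. For the upper estimate we
may assume that $n$ is large, because $g(\Pol_n,\Pol_N)\le n$ by
\eqref{norms}. Below, $c$ and $C$ denote positive absolute constants.

We shall average over real dilations. For $t>0$ define operators on
trigonometric polynomials by
\[
S_tz^j=\sum\nolimits_k\Lambda(k-tj)z^k,\qquad
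R_tz^k=\sum\nolimits_j\Lambda(k-tj)z^j .
\]
The function $\Lambda$ is the Fourier transform of
$\psi(x)=(1-\cos x)/(\pi x^2)\ge0$. Comparing coefficients, we see
that $S_tf$ and $R_tf$ are the $2\pi$-periodizations of
$2\pi\psi(x)f(e^{itx})$ and $2\pi t^{-1}\psi(x/t)f(e^{ix/t})$,
respectively. So both operators are positive, and in the supremum norm
\[
\|S_t\|=\|S_t1\|_\infty=1,\qquad\|R_t\|=\|R_t1\|_\infty\le1+1/t .
\]
Let $V_s$ be the multiplier $2\Lambda(k/s)-\Lambda(2k/s)$. It has norm
at most $3$, equals $1$ for $|k|\le s/2$, and vanishes for $|k|\ge s$.

Fix $s\in[8,n]$, and put $L=2N/s\ge2$ and $\chi=V_N-V_{s/2}$. Then
$\chi(k)$ vanishes unless $s/4<|k|<N$, and $\chi(k)\ge1/2$ for
$3s/8\le k\le3N/4$. Set
\[
c_k=\int_{k-1}^{k+1}\Lambda(k-\xi)^2\,\frac{d\xi}\xi\ge\frac2{3(k+1)}
\quad(k\ge2),\qquad
Z=\sum_{k\ge2}\chi(k)^2c_k\ge c\log L .
\]
Let $a$ be the multiplier on $\Pol_N$ with symbol $\chi(k)^2c_k/Z$ for
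$k\ge2$, and $0$ for $k<2$. Then $\tr a=\|a\|_\wedge=1$.

Let $0<b\le n$, and let $W$ be a multiplier on $C(\mathbb T)$, of norm
at most $6$, that vanishes unless $b/(2L)\le|j|<b$. Regarding $W$ as
an operator on $\Pol_n$, we claim that
\begin{equation}\label{band}
\|\Delta(W,a)\|_\wedge\le C(1+b/s).
\end{equation}
Let $\tau,\tau'$ be independent uniformly distributed rotations, and
put
\[
d=\frac1Z\int_{s/(8b)}^{2LN/b}\E\big[(W\tau^{-1}R_t\tau'^{-1}\chi)
\otimes(\chi\tau'S_t\tau)\big]\,\frac{dt}t .
\]
The first factor maps $\Pol_N$ into $\Pol_n$, and the second maps
$\Pol_n$ into $\Pol_N$. Insert between them an operator
$T\in\F(\Pol_N)$ with diagonal entries $T_{kk}$. Each average over
rotations removes the off-diagonal entries, so the result is the
multiplier
\[
j\mapsto\frac{W(j)}Z\sum\nolimits_k\chi(k)^2T_{kk}
\int_{s/(8b)}^{2LN/b}\Lambda(k-tj)^2\,\frac{dt}t .
\]
If $W(j)\chi(k)\ne0$, then $tj$ covers the interval $[s/8,N]$, which
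contains $[k-1,k+1]$, and the integral equals $c_k$. The result is
therefore $\tr(aT)W$, and $d=\Delta(W,a)$. The ratio of the limits of
integration is $8L^2$, so
$\|d\|_\wedge\le6^3(1+8b/s)\log(8L^2)/Z$. This proves \eqref{band}.

Let $r$ be the least integer with $L^r\ge2n$. Then
\[
\Gamma=\Gamma V_1+\sum\nolimits_{i=1}^r\Gamma(V_{L^i}-V_{L^{i-1}}).
\]
The first term is the projection onto the constants, so
$\|\Delta(\Gamma V_1,a)\|_\wedge\le1$. The $i$-th term of the sum
satisfies \eqref{band} with $b=b_i=\min\{L^i,n\}$, and
$\sum_ib_i\le5n$. Together with \eqref{BP}, this gives
\[
g(\Pol_n,\Pol_N)\le2\|\Delta(\Gamma,a)\|_\wedge
\le C\Big(\frac ns+\frac{\log n}{\log L}\Big).
\]
Take $s=n$ if $N\ge n\log n$, and $s=n/\sqrt{\log n}$ otherwise. In
both cases $L\ge\sqrt\rho$. In the second case $\rho\le\log^2n$, so
that $n/s\le C\log n/\log\rho$. The upper estimate follows.
\end{proof}

\begin{rem}
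Thus $\am(\F(\Pol_n))=g(\Pol_n,\Pol_n)\asymp\log n/\log\log n$. For a
fixed large $K$ and $n\to\infty$, the least $N\ge n$ with
$g(\Pol_n,\Pol_N)\le K$ lies between $n^{1+c/K}$ and $n^{1+C/K}$.
\end{rem}

\section{A space on the dyadic tree}

The disc algebra is not reflexive and has no unconditional basis. In
this last section we show that the growth of
$\dim X_\beta/\dim X_\alpha$ depends on neither of these features.

Let $\Tr$ be the tree of finite $0$--$1$ sequences, $|v|$ the length
of $v\in\Tr$, and $\Tr_m=\{v:|v|<m\}$. A \emph{segment} is a set of
consecutive nodes of a branch. Put $D_k=2^{k^2}$, and let
$\mathcal S_k$ consist of the sets that can be covered by $k!$
segments with at most $D_k$ nodes each. Let $X$ be the completion of
the finitely supported functions on $\Tr$ under the norm given by
\[
\|x\|^2=\sum_{k\ge1}2^{-k}[x]_k,\qquad
[x]_k=\max_{G\in\mathcal S_k}\sum_{v\in G}|x(v)|^2 .
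\]
The unit vectors $e_v$ form a 1-unconditional basis, and
$\|x\|_{\ell_\infty}\le\|x\|\le\|x\|_{\ell_2}$. We write $P_G$ for the
coordinate projection onto $G$, $1_G$ for the indicator of $G$, and
$X_m$ for the range of $P_{\Tr_m}$. For independent random signs
$\epsilon_j$, the definition gives
\begin{equation}\label{sq}
\Big\|\Big(\sum\nolimits_j|x_j|^2\Big)^{1/2}\Big\|^2\le
\E\Big\|\sum\nolimits_j\epsilon_jx_j\Big\|^2 .
\end{equation}
Since $2^{-k}k!\to\infty$, for each $\delta>0$ there is $M(\delta)$
such that no vector in the unit ball has more than $M(\delta)$
coordinates of modulus at least $\delta$.

\begin{prop}\label{tree}
The space $X$ is superreflexive, of type $2$, and of cotype $q$ for
every $q>2$. The algebra $\A(X)$ is 1-amenable.
\end{prop}

\begin{proof}
Clearly $X$ is 2-convex. If $x_1,\dots,x_r$ are disjointly supported
and $r\le t!$, then $\sum_j[x_j]_k\le[\sum_jx_j]_{k+t}$, whence
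$\sum_j\|x_j\|^2\le2^t\|\sum_jx_j\|^2$. For the least such $t$ we have
$2^t=r^{o(1)}$. So if disjoint vectors have a sum of norm one, the
$r$-th largest of their norms is at most $r^{-1/2+o(1)}$. Hence $X$
satisfies a lower $q$-estimate for every $q>2$, and the first
assertion follows from \cite[Vol.~II, \S1.f]{LT}. In particular $X^*$
has the MAP.

We apply Lemma~\ref{test} with $F\subset\Tr_m$. Choose uniformly an
integer $h\in\{1,\dots,H\}$, a node $u$ of length $h$, and
$\omega\in\{0,1\}^m$. For $v\in\Tr_m$, let $\theta(v)$ consist of $u$
followed by $(v_i+\omega_i\bmod2)_{i\le|v|}$. A set $G\subset\Tr_m$
lies in $\mathcal S_k$ if and only if $\theta(G)$ does. So, with
independent random signs,
\[
S=\sum\nolimits_{v\in\Tr_m}\epsilon_v\,e_v^*\otimes e_{\theta(v)},\qquad
R=\sum\nolimits_{v\in\Tr_m}\epsilon_v\,e_{\theta(v)}^*\otimes e_v
\]
are contractions with $RS=P_{\Tr_m}$. Let $T\in\B(X)$, and let
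$\tau(l)$ be the mean of $e_w^*(Te_w)$ over $|w|=l$. Then
\[
\E\,e_w^*(RTSe_v)=\delta_{vw}\,H^{-1}\sum\nolimits_{h=1}^H\tau(h+|v|)
\qquad(v,w\in\Tr_m).
\]
The last average varies by at most $2m\|T\|/H$ with $v$, and $H$ is at
our disposal.
\end{proof}

The next lemma is a uniform relative of the fact that flat block bases
in a Lorentz sequence space have $\ell_p$-subsequences
\cite[Vol.~I, \S4.e]{LT}.

\begin{lem}\label{sparse}
For every $\eta>0$ there is $N(\eta)$ with the following property. If
$S$ is a contraction on $X$, then for all but at most $N(\eta)$ nodes
$v$ there is a set $J$ with $|J|\le N(\eta)$ and
$\|(I-P_J)Se_v\|\le\eta$.
\end{lem}

\begin{proof}
Choose $N$ with $\sum_k2^{-k}\min\{N,k!D_k\}\le\eta^2N/4$, and then
$\delta>0$ with $\delta^2N!D_N\le\eta^2/4$. Obtain $y_v$ from $Se_v$
by deleting the coordinates of modulus at least $\delta$. Suppose that
$\|y_v\|>\eta$ for all $v$ in a set $F$ of $N$ nodes, and put
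$z=(\sum_{v\in F}|Se_v|^2)^{1/2}$.

For $k\le N$ we have $[y_v]_k\le\eta^2/4$. For $k>N$, a union of $N$
members of $\mathcal S_k$ lies in $\mathcal S_{k+1}$, so
$\sum_{v\in F}[y_v]_k\le[z]_{k+1}$. By \eqref{sq},
\[
\tfrac34\eta^2N\le\sum\nolimits_{k>N}2^{-k}[z]_{k+1}\le2\|z\|^2
\le2\|1_F\|^2\le\tfrac12\eta^2N ,
\]
which is absurd. So we may take $N(\eta)=\max\{N,M(\delta)\}$.
\end{proof}

Let $\mu_m$ be the probability on $\Tr_m$ with
$\mu_m(v)=2^{-|v|}/m$, and define a seminorm on $\B(X)$ by
\[
|T|_m=\sup_{\|R\|,\|S\|\le1}\ \sum_{v\in\Tr_m}\mu_m(v)\,|e_v^*(RTSe_v)| .
\]

\begin{lem}\label{split}
For every $\eps>0$ there is $m$ such that each finite-rank contraction
$T$ on $X$ admits a set $H\subset\Tr$ with $|H|\le\eps\rk T$ and
$|(I-P_H)T|_m\le6\eps$.
\end{lem}

\begin{proof}
Put $N_1=N(\eps)$, $\eta=\eps/N_1$, $N_2=N(\eta)$ and
$\delta=\eta/N_2$. We take $m=D_k$ and $D=D_{2k}$, where $k$ is large
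and depends only on $\eps$.

\emph{Step 1: rows with a large entry.} Let $A$ be the set of those
$w$ for which $|e_w^*(Te_{u(w)})|\ge\delta$ for some node $u(w)$. The
map $u$ is at most $M(\delta)$-to-one. Let $A'\subset A$ be a finite
set on which it is injective. The matrix
$(e_w^*(Te_{u(w')}))_{w,w'\in A'}$ has rank at most $\rk T$, and its
rows have Euclidean norm at most one. Comparing its trace-class and
Hilbert--Schmidt norms gives $\delta|A'|\le(|A'|\rk T)^{1/2}$. Hence
$|A|\le M(\delta)\delta^{-2}\rk T$.

Let $S$ be a contraction. Apply Lemma~\ref{sparse} to $S$ with $\eta$,
and to $TS$ with $\eps$. For all but $N_1+N_2$ nodes $v$, the
coordinates of $TSe_v$ outside $A$ have modulus at most
$N_2\delta+\eta=2\eta$, and therefore
$\|(I-P_A)TSe_v\|\le\eps+2N_1\eta=3\eps$. Thus
\begin{equation}\label{s1}
|(I-P_A)T|_m\le3\eps+(N_1+N_2)/m .
\end{equation}

\emph{Step 2: the set $H$.} Call two distinct nodes \emph{close} if
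they lie in a segment with at most $D$ nodes. A node is close to fewer
than $D$ of its predecessors, so $A$ contains at most $D|A|$ close
pairs. Let $H$ consist of the nodes of $A$ that are close to more than
$D^2$ nodes of $A$. Then $|H|\le2|A|/D\le\eps\rk T$ for large $k$. Put
$B=A\setminus H$.

\emph{Step 3: the projection $P_B$.} Let $R$ and $S$ be contractions.
Let $F$ be the set of those $v\in\Tr_m$ for which
$|e_v^*(Re_{w(v)})|\ge\eta$ for some $w(v)\in B$. By
Lemma~\ref{sparse},
\begin{equation}\label{s3}
\sum\nolimits_v\mu_m(v)|e_v^*(RP_BSe_v)|\le2\eps+N_1/m+\mu_m(F).
\end{equation}
Call $v,v'\in F$ \emph{linked} if $w(v)$ and $w(v')$ are equal or
close. A node is linked to at most $M(\eta)(D^2+1)$ nodes. Let $b$ be
a uniformly distributed branch of $\Tr_m$, so that
$\mu_m(F)=\E|F\cap b|/m$, and put $\ell=10k^2$. The probability that
$b$ contains linked nodes $v,v'$ with $|v'|\ge|v|+\ell$ is at most
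\[
\sum\nolimits_{v\in\Tr_m}M(\eta)(D^2+1)\,2^{-|v|-\ell}
\le2M(\eta)\,2^{-k^2}.
\]

Suppose that $b$ contains no such pair, and let $G=w(F\cap b)$. A
segment with at most $D$ nodes then contains at most $\ell$ points of
$G$. So $[1_G]_j\le(2k)!\,\ell$ for $j\le2k$, while $[1_G]_j\le m$ for
all $j$. On the other hand $b\in\mathcal S_k$, and
$(\sum_{w\in G}|Re_w|^2)^{1/2}\ge\eta1_{F\cap b}$. By \eqref{sq},
\[
\eta^22^{-k}|F\cap b|\le\|1_G\|^2\le(2k)!\,\ell+2^{-2k}m .
\]
Consequently
\[
\mu_m(F)\le2M(\eta)2^{-k^2}+
\eta^{-2}\big(10k^2(2k)!\,2^{k-k^2}+2^{-k}\big),
\]
which tends to zero as $k\to\infty$. Since
$(I-P_H)T=(I-P_A)T+P_BT$, the lemma follows from \eqref{s1} and
\eqref{s3}.
\end{proof}

\begin{thm}\label{treemain}
Let $(Z_\alpha)$ be an exhaustion of $X$, or of any space that is
locally equivalent to $X$. If $\sup_\alpha
g(Z_\alpha,Z_{\beta(\alpha)})<\infty$, then
\[
\dim Z_{\beta(\alpha)}/\dim Z_\alpha\to\infty .
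\]
In particular, no such space has property $\mathbb A$.
\end{thm}

\begin{proof}
We have $c_X(X_m)=1$ for all $m$. By Lemma~\ref{exh}, it is therefore
enough to find, for each $C$, an integer $m$ such that no
finite-dimensional spaces $E,Y$ satisfy
\[
g(E,Y)<C,\quad\dim Y<C\dim E,\quad c_X(Y)<C,\quad c_E(X_m)<C .
\]
Take $m$ from Lemma~\ref{split} with $\eps=1/(8C^4)$, and suppose that
such spaces exist. Let $\Delta(I_E,a)=\sum R_i\otimes S_i$, where
$\tr a=1$ and $\sum\|R_i\|\|S_i\|<C$. As in \eqref{small},
$\|a\|\le C^2/\dim Y$. Let $I_{X_m}=\sum B_rA_r$, where $A_r:X_m\to
E$, $B_r:E\to X_m$ and $\sum\|A_r\|\|B_r\|<C$.

For contractions $U:Y\to X$, $V:X\to Y$ and any $T\in\B(X)$,
\eqref{id} gives
\[
\tr(aVTU)\,I_{X_m}=\sum\nolimits_{r,i}(B_rR_iV)\,T\,(US_iA_r).
\]
Averaging the diagonal entries against $\mu_m$, we get
$|\tr(aVTU)|\le C^2|T|_m$. If $T$ is a contraction of rank at most
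$\dim Y$, and $H$ is given by Lemma~\ref{split}, it follows that
\[
|\tr(aVTU)|\le C^2|(I-P_H)T|_m+|H|\,\|a\|\le7C^2\eps .
\]
Finally write $I_Y=\sum t_lV_lU_l$ with contractions through $X$ and
$\sum t_l<C$. Each $U_jV_l$ is a contraction on $X$ of rank at most
$\dim Y$. Hence
\[
1=\tr(aI_Y^2)\le\sum\nolimits_{j,l}t_jt_l
\big|\tr\big(aV_j(U_jV_l)U_l\big)\big|\le7C^4\eps<1,
\]
a contradiction.
\end{proof}

\begin{rem}
We do not know whether $\mathfrak J_p$ or $H^1$ has property
$\mathbb A$, nor whether the factor $\lambda^2$ in Theorem~\ref{main}
is optimal when $\lambda>1$.
\end{rem}

\end{document}
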